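\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\bbK{\mathbb{K}}
\def\bbR{\mathbb{R}}
\def\bbL{\mathbb{L}}
\def\CC{\mathbf{C}}
\def\DD{\mathbf{D}}
\def\EE{\mathbf{E}}
\def\II{\mathbf{I}}
\def\PP{\mathbf{P}}
\def\QQ{\mathbf{Q}}
\def\TT{\mathbf{T}}
\def\Ch{\mathbf{Ch}}
\def\Alg{\mathbf{Alg}}
\def\FT{\mathbf{FT}}
\def\QFT{\mathbf{QFT}}
\def\LFT{\mathbf{LFT}}
\def\Man{\mathbf{Man}}
\def\Disk{\mathbf{Disk}}
\def\Loc{\mathbf{Loc}}
\def\As{\mathsf{As}}
\def\Lie{\mathsf{Lie}}
\def\uLie{\mathsf{uLie}}
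\def\AAA{\mathfrak{A}}
\def\BBB{\mathfrak{B}}
\def\LLL{\mathfrak{L}}
\def\gg{\mathfrak{g}}
\def\Qlin{\mathfrak{Q}_{\mathsf{lin}}}
\def\cP{\mathcal{P}}
\def\cU{\mathcal{U}}
\def\sL{\mathscr{L}}
\def\sF{\mathscr{F}}
\def\CE{\mathrm{CE}}
\def\Cl{\mathrm{Cl}}
\def\Sym{\mathrm{Sym}}
\def\cc{\mathrm{c}}
\def\op{\mathrm{op}}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand\ovr[1]{\overline{#1}}
\newcommand\und[1]{\underline{#1}}
\def\sk{\vspace{2mm}}

\title{Linear quantization and the local-to-global property\\ of field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine when the quantization of a chain complex valued linear field theory is recovered from its values on simple spacetimes. We obtain a homotopy colimit formula for the derived local-to-global extension of an arbitrary algebraic quantum field theory, and we show that the linear quantization functor of Bruinsma and Schenkel [arXiv:1809.05319] not only preserves but also detects homotopy $j$-locality, provided that the units are non-trivial in homology. As an application, linear Chern-Simons theory is homotopy $j$-local, which answers a question left open in that paper. On globally hyperbolic spacetimes, a free theory whose linear observables form a homotopy cosheaf is homotopy $j$-local if and only if it satisfies the future or the past half of the time-slice axiom. This covers Klein-Gordon and linear Yang-Mills theory.
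\end{abstract}

\paragraph*{Keywords:} algebraic quantum field theory, gauge theory, descent, homotopy colimits, factorization homology, Lorentzian geometry

\paragraph*{MSC 2020:} 81T05, 18M60, 18N40, 53C50

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
An algebraic quantum field theory assigns algebras of observables to spacetimes, in such a way that observables from independent regions commute \cite{BFV}. It is natural to ask whether the algebra of a topologically non-trivial spacetime can be rebuilt from the algebras of its contractible regions. Fredenhagen's universal algebra \cite{Fre} was an early proposal for such a reconstruction. Benini, Schenkel and Woike \cite{BSWoperad} refined it to an extension functor $j_!$, associated with the inclusion $j$ of the simple spacetimes into all spacetimes. Gauge theories take values in chain complexes, and for them $j_!$ must be replaced by its derived functor $\bbL j_!$, see \cite{BSWhomotopy}. A theory $\AAA$ is called \emph{homotopy $j$-local} if the derived counit $\bbL j_!\,j^\ast\AAA\to\AAA$ is a weak equivalence.
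\sk

Bruinsma and Schenkel \cite{BrS} described the quantization of linear field theories by a left adjoint functor $\Qlin$. They proved that $\Qlin$ preserves weak equivalences, homotopy $j$-locality and the homotopy time-slice axiom \cite[Propositions 6.5, 6.8 and 6.11]{BrS}. These results do not say which linear theories are homotopy $j$-local, and the question was left open for linear Chern-Simons theory \cite[Example 6.9]{BrS}. The evaluation of $\bbL j_!$ and the verification of homotopy $j$-locality in realistic situations is also posed as Open Problem 4.25 in \cite{BSreview}. The positive results known to us concern toy-models with homotopy commutative observables \cite{BSWhomotopy} and the underived property for the Klein-Gordon field \cite{Lang,BSWoperad}. Homotopy $j$-local theories are studied abstractly in \cite{Carmona}, and a different, $1$-categorical descent condition is verified for the Klein-Gordon field in \cite{BGS}.
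\sk

The aim of this paper is to strengthen the preservation theorem of \cite{BrS} to an exact characterization, and to evaluate that characterization in the topological and the Lorentzian setting. Our main results are as follows.
\begin{itemize}
\item[(1)] For every $j$ and every quantum field theory $\AAA$, the algebra $\bbL j_!\AAA(M)$ is the homotopy colimit, in dg-algebras, of the tensor products $\AAA(U_1)\otimes\cdots\otimes\AAA(U_k)$ over all mutually orthogonal tuples of simple spacetimes in $M$ (Theorem \ref{theo:formula}).
\item[(2)] If the units of a linear field theory $\BBB$ are non-trivial in homology, then $\Qlin(\BBB)$ is homotopy $j$-local if and only if $\BBB$ is (Theorem \ref{theo:detection}). For the Heisenberg Lie algebra of a presymplectic complex $\LLL$, this holds if and only if all exterior powers of $\LLL$ satisfy an explicit descent condition (Theorem \ref{theo:criterion}). The presymplectic structure plays no role.
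\item[(3)] On oriented manifolds of any dimension, such a theory is homotopy $j$-local whenever its linear observables form a homotopy cosheaf (Theorem \ref{theo:manifolds}). This includes linear Chern-Simons theory.
\item[(4)] On globally hyperbolic spacetimes of any dimension $\geq 2$, a theory of Heisenberg type whose linear observables form a homotopy cosheaf is homotopy $j$-local if and only if it satisfies the future or the past half of the homotopy time-slice axiom (Theorem \ref{theo:Lorentz}). This includes Klein-Gordon and linear Yang-Mills theory. Example \ref{ex:onesided} shows that the one-sided axiom is strictly weaker than the usual one.
\end{itemize}
The formula in (1) applies to interacting theories too, and for locally constant theories it reduces to factorization homology (Corollary \ref{cor:FH}). We do not decide homotopy $j$-locality for any interacting Lorentzian theory.
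\sk

The paper is organized as follows. Section \ref{sec:prelim} collects background material and two tests for homotopy colimits of algebras. In Section \ref{sec:extension} we prove (1). The key input is the Koszul property of partially commutative algebras \cite{CF,Froberg}. It is used here in the same spirit as in toric topology, where colimits over flag complexes are known to agree with homotopy colimits \cite{PRV,BP}. Related formulas are the underived comparison with Fredenhagen's construction in \cite[Section 5]{BSWoperad} and the description of derived operadic Kan extensions by monoidal envelopes in \cite{Horel}. Section \ref{sec:quantization} proves (2). In Section \ref{sec:manifolds} we obtain (3) by the argument, familiar from \cite{CG,AF}, that tensor powers of a cosheaf satisfy descent for disjoint unions of disks.
\sk

That argument fails in the Lorentzian setting of Section \ref{sec:Lorentz}. A finite set of events need not lie in any causally disjoint union of diamonds, and the unions which do contain it need not form a directed set. We overcome this by decomposing configurations of events into causally connected clusters, and by sweeping each cluster towards a Cauchy surface. The sweeping argument is modeled on the non-characteristic deformation lemma of \cite{KS}, see \cite{JS} for its use in Lorentzian geometry. It is carried out in Appendix \ref{app:Lorentz}.

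\section{\label{sec:prelim}Preliminaries}
Throughout, $\bbK$ is a field of characteristic zero and $\Ch$ is the category of unbounded chain complexes over $\bbK$. All algebras are differential graded, and the Koszul sign rule is understood.

\subsection{Field theories}
An \emph{orthogonal category} $\ovr{\CC}$ is a small category $\CC$ with a symmetric relation $\perp$ on pairs of morphisms with a common target, which is stable under pre- and post-composition. We consider the operads $\As$ of unital associative algebras, $\Lie$ of Lie algebras, and $\uLie$ of Lie algebras $V$ with a chosen central $0$-cycle $z\in V$, called the unit. For each of these operads $\cP$, let $\FT(\ovr{\CC},\cP)$ be the category of functors $\AAA:\CC\to\Alg_\cP$ such that the images of $\AAA(f_1)$ and $\AAA(f_2)$ commute whenever $f_1\perp f_2$. We write
\[
\QFT(\ovr{\CC}):=\FT(\ovr{\CC},\As)\quad,\qquad \LFT(\ovr{\CC}):=\FT(\ovr{\CC},\uLie)\quad.
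\]
Each of these is the category of algebras over a colored operad. It has a model structure whose weak equivalences and fibrations are the object-wise quasi-isomorphisms and surjections \cite[Theorem 3.12 and Proposition 6.1]{BrS}.
\sk

Let $j:\ovr{\CC}\to\ovr{\DD}$ be a full orthogonal subcategory, i.e.\ a full subcategory with the restricted relation $\perp$. The restriction functor $j^\ast$ has a left Quillen adjoint $j_!$, and $\bbL j_!=j_!\,Q$ for a cofibrant replacement functor $Q$.
\begin{defi}[\cite{BrS}]
A theory $\AAA\in\FT(\ovr{\DD},\cP)$ is \emph{homotopy $j$-local} if the adjunct $j_!\,Q\,j^\ast\AAA\to\AAA$ of one, and hence of any, cofibrant replacement $Q\,j^\ast\AAA\to j^\ast\AAA$ is a weak equivalence. It is \emph{homotopy $W$-constant}, for a set $W$ of morphisms, if $\AAA(f)$ is a quasi-isomorphism for all $f\in W$.
\end{defi}

We shall use three constructions. The first is the universal enveloping algebra $\cU:\Alg_\Lie\to\Alg_\As$. The other two are
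\begin{equation}
\phi_!(V):=\cU(V)/(z-1)\in\Alg_\As\quad,\qquad \widetilde{V}:=V/\bbK z\in\Alg_\Lie\quad,
\end{equation}
for $V\in\Alg_\uLie$. They are induced by the evident operad morphisms $\Lie\to\As$, $\uLie\to\As$ and $\uLie\to\Lie$, where the last one sends the unit to zero. Applied object-wise, each of them preserves the commutation axiom and defines a left Quillen functor between categories of field theories. These functors commute with $j^\ast$. They also commute with $j_!$ up to canonical isomorphism, because the right adjoints commute. The \emph{linear quantization functor} $\Qlin:\LFT(\ovr{\DD})\to\QFT(\ovr{\DD})$ is the one defined by $\phi_!$, see \cite[Corollary 5.3]{BrS}.

\subsection{Homotopy colimits of algebras}
We call a cocone a \emph{homotopy colimit cocone} if the induced map from the homotopy colimit to its apex is a weak equivalence. The following facts are standard.
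\begin{itemize}
\item[(H1)] Derived functors of left Quillen functors preserve homotopy colimits. All complexes are cofibrant, hence free algebras on complexes are cofibrant.
\item[(H2)] For algebras over a colored operad in $\Ch$, the forgetful functor to families of complexes preserves and detects sifted homotopy colimits, in particular those over $\Delta^\op$, see \cite{Hinich,PS} and \cite[Section 3.2.3]{HA}. Consequently, every algebra is naturally the homotopy colimit of its simplicial bar resolution by free algebras.
\item[(H3)] Symmetrization is a natural isomorphism of complexes $\Sym(\gg)\to\cU(\gg)$, see \cite[Appendix B]{Quillen}. Hence $\cU$ preserves weak equivalences, and by (H1) it preserves homotopy colimit cocones. Moreover, $\cU(\gg\times\gg')\cong\cU(\gg)\otimes\cU(\gg')$.
\item[(H4)] Let $\CE(\gg)$ be the reduced Chevalley-Eilenberg chain complex, with underlying graded vector space $\Sym^{\geq1}(\gg[1])$. The functor $\CE:\Alg_\Lie\to\Ch$ preserves weak equivalences and homotopy colimits. Indeed, it computes the shifted derived abelianization, see \cite[Section 2.2]{DAGX}.
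\end{itemize}

\begin{lem}\label{lem:tensor}
Let $\gg_i\to\gg$, for $i\in\II$, be a cocone of Lie algebras. If $\gg_i^{\otimes n}\to\gg^{\otimes n}$ is a homotopy colimit cocone in $\Ch$ for every $n\geq1$, then $\gg_i\to\gg$ is a homotopy colimit cocone in $\Alg_\Lie$.
\end{lem}
\begin{proof}
Let $F$ be the free Lie algebra functor and $T$ the associated monad on $\Ch$. Each iterate $T^p$ is naturally a direct sum of direct summands of positive tensor powers. Hence $T^p\gg_i\to T^p\gg$ is a homotopy colimit cocone in $\Ch$, and by (H1) $FT^p\gg_i\to FT^p\gg$ is one in $\Alg_\Lie$. The claim follows by taking the homotopy colimit over $[p]\in\Delta^\op$ and using (H2).
\end{proof}

A \emph{weight grading} on a Lie algebra is a decomposition $\gg=\bigoplus_{n\geq1}\gg^{(n)}$ into subcomplexes with $[\gg^{(n)},\gg^{(n')}]\subseteq\gg^{(n+n')}$.
\begin{lem}\label{lem:graded}
A cocone of weight graded Lie algebras is a homotopy colimit cocone in $\Alg_\Lie$ if and only if its image under $\CE$ is one in $\Ch$.
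\end{lem}
\begin{proof}
Forgetting the weights is a left Quillen functor, with right adjoint $\gg\mapsto\bigoplus_{n\geq1}\gg$. Therefore the comparison map $\rho$ from the homotopy colimit to the apex can be chosen weight graded. By (H4), it remains to show that $\rho$ is a quasi-isomorphism if $\CE(\rho)$ is. The weight $n$ part of $\CE(\gg)$ contains $\gg^{(n)}[1]$ as a subcomplex. The quotient has a finite filtration whose layers are natural summands of sums of tensor products of the $\gg^{(n')}[1]$ with $n'<n$. Induction on $n$ and the five lemma complete the proof.
\end{proof}

\section{\label{sec:extension}The derived extension functor}
\subsection{Graph Lie algebras}
By a \emph{graph} we mean a set $G$ with a symmetric relation $\perp$, where loops $s\perp s$ are allowed. Given complexes $X=(X_s)_{s\in G}$, let $\gg(G,X)$ be the free Lie algebra on $\bigoplus_s X_s$ modulo the relations $[X_s,X_{s'}]=0$ for $s\perp s'$. We give the generators weight $1$. We also define the complex
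\begin{equation}\label{eqn:clique}
\Cl(G,X):=\bigoplus_{r\geq1}\Big(\bigoplus_{\und{s}}X_{s_1}[1]\otimes\cdots\otimes X_{s_r}[1]\Big)_{\Sigma_r}\quad,
\end{equation}
where $\und{s}$ runs over all tuples in $G^r$ with $s_a\perp s_b$ for all $a\neq b$. Multiplication in the symmetric algebra gives a chain map $\kappa:\Cl(G,X)\to\CE(\gg(G,X))$, because all brackets between the factors vanish. It is natural with respect to maps of graphs which preserve $\perp$ and the labels $X_s$. The following lemma is a version of the results of \cite{CF,Froberg}.

\begin{lem}\label{lem:Koszul}
The map $\kappa$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Suppose first that $G$ is finite and has no loops, and that each $X_s=\bbK x_s$ is in degree $0$. Write $\gg=\gg(G,X)$. Then $\cU(\gg)$ is the algebra of the cancellative monoid generated by the $x_s$ with relations $x_sx_{s'}=x_{s'}x_s$ for $s\perp s'$. The space $\bbK\oplus\Cl(G,X)\subseteq\Lambda^\bullet\gg$ has a basis indexed by the cliques $\sigma\subseteq G$, and
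\[
\cU(\gg)\otimes\big(\bbK\oplus\Cl(G,X)\big)\subseteq\cU(\gg)\otimes\Lambda^\bullet\gg
\]
is a subcomplex of the Chevalley-Eilenberg resolution of $\bbK$. It splits according to the monoid element $w=u\prod_{s\in\sigma}x_s$ determined by the basis vector $u\otimes\sigma$. The letters which can be moved to the right end of $w$ form a clique $R(w)$, and the cliques occurring in the summand of $w$ are exactly the subsets of $R(w)$. This summand is thus the augmented chain complex of the simplex on $R(w)$, which is acyclic unless $w=1$. So the subcomplex is a free resolution of $\bbK$ too, and its inclusion is a homotopy equivalence of $\cU(\gg)$-modules. Applying $\bbK\otimes_{\cU(\gg)}(-)$ proves the claim in this case, and also for the summand which is linear in each $x_s$.
\sk

For general $(G,X)$ and any $\und{s}\in G^r$, consider the graph on $\{1,\dots,r\}$ in which $a\neq b$ are adjacent if $s_a\perp s_b$. Let $\kappa_{\und{s}}$ be the multilinear summand just considered for this graph. The defining ideal of $\gg(G,X)$ is spanned by the Lie monomials which contain a bracket of two generators from related vertices. Hence the weight $r$ part of $\kappa$ is the map on $\Sigma_r$-coinvariants induced by $\bigoplus_{\und{s}\in G^r}\kappa_{\und{s}}\otimes\mathrm{id}_{X_{s_1}\otimes\cdots\otimes X_{s_r}}$. It is a quasi-isomorphism because $\bbK$ has characteristic zero.
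\end{proof}

\subsection{A homotopy colimit formula}
Fix a full orthogonal subcategory $j:\ovr{\CC}\to\ovr{\DD}$.
\begin{defi}
For $M\in\DD$, the category $\TT(M)$ has as objects the tuples $\und{f}=(f_i:U_i\to M)_{i=1}^k$, with $k\geq0$, $U_i\in\CC$ and $f_i\perp f_{i'}$ for $i\neq i'$. A morphism $\und{f}\to\und{f}'$ consists of a map $\alpha$ between the index sets and morphisms $g_i:U_i\to U'_{\alpha(i)}$ with $f'_{\alpha(i)}\,g_i=f_i$, such that $g_i\perp g_{i'}$ whenever $i\neq i'$ and $\alpha(i)=\alpha(i')$.
\end{defi}
Let $\cP$ be $\As$ or $\Lie$, and let $\AAA\in\FT(\ovr{\CC},\cP)$. We define a functor $\AAA^\odot:\TT(M)\to\Alg_\cP$ by
\begin{equation}
\AAA^\odot(\und{f}):=\bigotimes_i\AAA(U_i)\quad\text{for }\cP=\As\quad,\qquad
\AAA^\odot(\und{f}):=\prod_i\AAA(U_i)\quad\text{for }\cP=\Lie\quad.
\end{equation}
A morphism acts by applying the maps $\AAA(g_i)$ and then multiplying, respectively adding, the entries in each fiber of $\alpha$. This is an algebra morphism by the commutation axiom. In the same way, every $\AAA\in\FT(\ovr{\DD},\cP)$ has a canonical cocone $(j^\ast\AAA)^\odot\to\AAA(M)$.

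\begin{theo}\label{theo:formula}
Let $\cP$ be $\As$ or $\Lie$. For all $\AAA\in\FT(\ovr{\CC},\cP)$ and $M\in\DD$, the canonical maps
\begin{equation}\label{eqn:formula}
\hocolim_{\TT(M)}\AAA^\odot\longleftarrow\hocolim_{\TT(M)}\,(Q\AAA)^\odot\longrightarrow(\bbL j_!\AAA)(M)
\end{equation}
are weak equivalences, where the homotopy colimits are formed in $\Alg_\cP$. Consequently, a theory $\AAA\in\FT(\ovr{\DD},\cP)$ is homotopy $j$-local if and only if $(j^\ast\AAA)^\odot\to\AAA(M)$ is a homotopy colimit cocone in $\Alg_\cP$ for every $M\in\DD$.
\end{theo}
\begin{proof}
The left map is a weak equivalence by the K\"unneth theorem. The source and the target of the right map preserve weak equivalences in $\AAA$. By (H1) and (H2), they also preserve homotopy colimits over $\Delta^\op$, because finite tensor products and finite direct sums of complexes do. By (H2), it thus suffices to treat the free theory on a family of complexes $(X_V)_{V\in\CC}$. This theory is cofibrant, so we may omit $Q$.
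\sk

Let $\cP=\Lie$. For $N\in\DD$, let $G_N$ be the graph of all morphisms $g:V\to N$ with $V\in\CC$, with the relation $\perp$ and the labels $X_g:=X_V$. By stability of $\perp$ under composition, $N\mapsto\gg(G_N,X)$ is a field theory on $\ovr{\DD}$. It has the universal property of the free theory on $X$, extended by zero, and its restriction has that of the free theory $\AAA$ on $\ovr{\CC}$. Hence $j_!\AAA(M)=\gg(G_M,X)$. Furthermore, $\AAA^\odot(\und{f})=\gg(G_{\und{f}},X)$, where $G_{\und{f}}$ is the disjoint union of the $G_{U_i}$, with all vertices from different pieces declared related. The diagram and its cocone are induced by maps of graphs. By Lemmas \ref{lem:graded} and \ref{lem:Koszul}, we have to show that
\begin{equation}\label{eqn:cliquecocone}
\Cl(G_{\und{f}},X)\longrightarrow\Cl(G_M,X)
\end{equation}
is a homotopy colimit cocone in $\Ch$.
\sk

A tuple of $r$ mutually related vertices of $G_{\und{f}}$ is the same as an object $\und{h}=(h_a:V_a\to M)_{a=1}^r$ of $\TT(M)$ together with a morphism $\und{h}\to\und{f}$. Therefore, naturally in $\und{f}$,
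\[
\Cl(G_{\und{f}},X)=\bigoplus_{r\geq1}\Big(\bigoplus_{\und{h}\text{ of length }r}\bbK\big[\TT(M)(\und{h},\und{f})\big]\otimes X_{V_1}[1]\otimes\cdots\otimes X_{V_r}[1]\Big)_{\Sigma_r}\quad.
\]
The homotopy colimit of the representable functor $\bbK[\TT(M)(\und{h},-)]$ is $\bbK$. Replacing each of these factors by $\bbK$ gives $\Cl(G_M,X)$, which proves the claim about \eqref{eqn:cliquecocone}.
\sk

For $\cP=\As$, the free theory, its extension and its cocone are obtained by applying $\cU$ to those just considered. The claim then follows from (H3). The last statement of the theorem follows from naturality of \eqref{eqn:formula}.
\end{proof}

\section{\label{sec:quantization}Linear quantization and homotopy $j$-locality}
\subsection{Detection results}
We begin by sharpening \cite[Lemma A.1]{BrS}.
\begin{lem}\label{lem:PBW}
Let $\rho:V\to V'$ be a morphism in $\Alg_\uLie$. Then $\phi_!(\rho)$ is a quasi-isomorphism if and only if $\rho$ is a quasi-isomorphism or both units $z$ and $z'$ are boundaries.
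\end{lem}
\begin{proof}
Since $z$ is central, the isomorphism in (H3) commutes with multiplication by $z$. It thus induces a natural isomorphism of complexes $\Sym(V)/(z-1)\cong\phi_!(V)$. If $z$ is a boundary, then so is $1\in\phi_!(V)$, and this algebra is acyclic. Otherwise there is a chain map $\lambda:V\to\bbK$ with $\lambda(z)=1$. Then $V=\bbK z\oplus\ker\lambda$, and $\phi_!(V)\cong\Sym(\ker\lambda)$ is not acyclic. This settles the case in which $z'$ is a boundary.
\sk

If $z'$ is not a boundary, choose such a map $\lambda'$ for $V'$ and put $\lambda:=\lambda'\rho$. Then $\rho=\mathrm{id}\oplus\rho_0$ with $\rho_0:\ker\lambda\to\ker\lambda'$, and $\phi_!(\rho)\cong\Sym(\rho_0)$. The functor $\Sym$ preserves quasi-isomorphisms, and $\rho_0$ is a direct summand of $\Sym(\rho_0)$.
\end{proof}

\begin{defi}
A theory $\BBB\in\LFT(\ovr{\DD})$ is \emph{non-degenerate} if the unit of $\BBB(M)$ is not a boundary for any $M\in\DD$. We call $\LLL:=\widetilde{\BBB}\in\FT(\ovr{\DD},\Lie)$ its \emph{linear observables}. A non-degenerate theory is \emph{of Heisenberg type} if the bracket of $\LLL$ vanishes.
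\end{defi}
The Heisenberg Lie algebras $\LLL\oplus\bbK$ of presymplectic complexes are of this type. For them, $\Qlin$ is the usual quantization by canonical commutation relations. Some assumption on the units is needed in the next theorem, because $\Qlin$ sends every theory with vanishing units to the zero theory.

\begin{theo}\label{theo:detection}
Let $\BBB\in\LFT(\ovr{\DD})$ be non-degenerate.
\begin{itemize}
\item[a)] For a morphism $\zeta:\BBB'\to\BBB$, if one of $\zeta$, $\Qlin(\zeta)$ and $\widetilde{\zeta}$ is a weak equivalence, then all three are.
\item[b)] If one of $\BBB$, $\Qlin(\BBB)$ and $\widetilde{\BBB}$ is homotopy $W$-constant, then all three are.
\item[c)] If one of $\BBB$, $\Qlin(\BBB)$ and $\widetilde{\BBB}$ is homotopy $j$-local, then all three are.
\end{itemize}
\end{theo}
\begin{proof}
Let $\rho:V\to V'$ be a morphism of unital Lie algebras such that $z'$ is not a boundary. Then $z$ and $z'$ are non-zero, so the five lemma shows that $\rho$ is a quasi-isomorphism if and only if $\widetilde{\rho}$ is. Together with Lemma \ref{lem:PBW}, this gives a) and b).
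\sk

For c), let $\Phi$ be either $\Qlin$ or $\widetilde{(-)}$. Let $q:Q\,j^\ast\BBB\to j^\ast\BBB$ be a cofibrant replacement, and let $\epsilon:j_!\,Q\,j^\ast\BBB\to\BBB$ be its adjunct. By a), and because $\Phi$ is left Quillen, $\Phi(q)$ is a cofibrant replacement of $\Phi\,j^\ast\BBB=j^\ast\Phi\,\BBB$. Under the canonical isomorphism $j_!\,\Phi\cong\Phi\,j_!$, its adjunct is $\Phi(\epsilon)$. Hence $\Phi(\BBB)$ is homotopy $j$-local if and only if $\Phi(\epsilon)$ is a weak equivalence. By a), this holds if and only if $\epsilon$ is one.
\end{proof}

\subsection{A criterion in terms of linear observables}
For $M\in\DD$ and $n\geq1$, consider the $\Sigma_n$-equivariant chain map
\begin{equation}\label{eqn:descent}
\delta_{M,n}\,:\,\hocolim_{\und{f}\in\TT(M)}\Big(\bigoplus_i\LLL(U_i)\Big)^{\otimes n}\longrightarrow\LLL(M)^{\otimes n}\quad,
\end{equation}
where the homotopy colimit is now formed in $\Ch$. Let $\delta^\Lambda_{M,n}$ be its antisymmetric summand, which is obtained by replacing tensor powers with graded exterior powers.

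\begin{theo}\label{theo:criterion}
Let $\BBB\in\LFT(\ovr{\DD})$ be non-degenerate, with linear observables $\LLL$.
\begin{itemize}
\item[a)] If all $\delta_{M,n}$ are quasi-isomorphisms, then $\BBB$ and $\Qlin(\BBB)$ are homotopy $j$-local.
\item[b)] If $\BBB$ is of Heisenberg type, then $\Qlin(\BBB)$ is homotopy $j$-local if and only if all $\delta^\Lambda_{M,n}$ are quasi-isomorphisms.
\end{itemize}
\end{theo}
\begin{proof}
By Theorems \ref{theo:detection} and \ref{theo:formula}, both $\BBB$ and $\Qlin(\BBB)$ are homotopy $j$-local precisely when $(j^\ast\LLL)^\odot\to\LLL(M)$ is a homotopy colimit cocone of Lie algebras for all $M$. Item a) follows from Lemma \ref{lem:tensor}. In item b) all these Lie algebras are Abelian, so we may place them in weight $1$. For Abelian $\gg$ we have $\CE(\gg)=\bigoplus_{n\geq1}(\Lambda^n\gg)[n]$, and Lemma \ref{lem:graded} gives the claim.
\end{proof}

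\section{\label{sec:manifolds}Field theories on manifolds}
\subsection{Linear observables of cosheaf type}
The rest of the paper concerns two full orthogonal subcategories. Manifolds are not required to be connected, and categories are tacitly replaced by equivalent small ones.
\begin{itemize}
\item $\ovr{\Man_m}$ consists of oriented $m$-manifolds and orientation preserving open embeddings, with $\perp$ given by disjointness of images. A \emph{region} of $M$ is an open subset.
\item $\ovr{\Loc}$ consists of oriented and time-oriented globally hyperbolic spacetimes of dimension $m\geq2$. Morphisms are the isometric open embeddings which preserve both orientations and have causally convex image, and $\perp$ is causal disjointness. A \emph{region} of $M$ is a causally convex open subset.
\end{itemize}
In both cases, $j$ is the inclusion of the objects which are diffeomorphic to $\bbR^m$. These are called \emph{disks} and \emph{diamonds}, respectively.
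\sk

Let $\PP(M)$ be the poset of regions of $M$ which have finitely many components, each diffeomorphic to $\bbR^m$. It contains the empty region. The components of a region are mutually orthogonal regions, and disks and diamonds are connected and non-empty. It follows that taking the union of the images is an equivalence of categories $\TT(M)\simeq\PP(M)$.

\begin{defi}
A functor $\LLL$ from $\Man_m$ or $\Loc$ to $\Ch$ is \emph{of cosheaf type} if every $M$ carries a complex of sheaves of vector spaces $\sL$ with a zig-zag of quasi-isomorphisms $\LLL(U)\simeq\mathrm{R}\Gamma_\cc(U,\sL)$ which is natural in the non-empty regions $U\subseteq M$.
\end{defi}
By Verdier duality \cite[Section 5.5.5]{HA}, this says that on each $M$ the functor $\LLL$ is the restriction of a homotopy cosheaf. Sheaves of smooth sections are $\cc$-soft. Hence the condition holds for the compactly supported sections of any natural complex of vector bundles and differential operators.
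\sk

Fix $M$ and $\sL$. For a finite set $I$ and a locally closed subset $Y\subseteq M^I$, we abbreviate
\[
\Gamma(Y):=\mathrm{R}\Gamma_\cc\big(Y,\sL^{\boxtimes I}|_Y\big)\quad.
\]
We use three standard properties, see \cite[Chapter II]{KS}, and \cite{Spaltenstein} for unbounded complexes. First, $\Gamma(V)\to\Gamma(Y)\to\Gamma(Y\setminus V)$ is a natural cofiber sequence for $V\subseteq Y$ open. Second, there is a natural and symmetric K\"unneth equivalence $\Gamma(Y\times Y')\simeq\Gamma(Y)\otimes\Gamma(Y')$, in which the tensor product is the algebraic one. Third, $\mathrm{R}\Gamma_\cc(Y,-)$ preserves homotopy colimits. In particular, \eqref{eqn:descent} becomes
\begin{equation}\label{eqn:descent2}
\delta_{M,n}\,:\,\hocolim_{U\in\PP(M)}\Gamma(U^n)\longrightarrow\Gamma(M^n)\quad.
\end{equation}

The next lemma is a variant of the Seifert-van Kampen theorem of \cite[Appendix A.3]{HA}.
\begin{lem}\label{lem:stalk}
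Let $(V_p)_{p\in\II}$ be a monotone family of open subsets of $Y$, indexed by a poset. Suppose that, for every $y\in Y$, the poset $\II_y:=\{p:y\in V_p\}$ is non-empty and directed upwards or downwards. Then $\hocolim_{p}\Gamma(V_p)\to\Gamma(Y)$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Let $\sF:=\sL^{\boxtimes I}|_Y$, and let $\sF_{V_p}$ be the extension by zero of its restriction to $V_p$. The stalk of $\hocolim_p\sF_{V_p}$ at $y$ is the tensor product of $\sF_y$ with the chains on the nerve of $\II_y$. This nerve is contractible, so $\hocolim_p\sF_{V_p}\to\sF$ is a quasi-isomorphism. Now apply $\mathrm{R}\Gamma_\cc(Y,-)$.
\end{proof}

\subsection{Extension from disks}
\begin{theo}\label{theo:manifolds}
Let $\BBB\in\LFT(\ovr{\Man_m})$ be non-degenerate, with linear observables of cosheaf type. Then $\BBB$ and $\Qlin(\BBB)$ are homotopy $j$-local.
\end{theo}
\begin{proof}
For $x\in M^n$, the $U\in\PP(M)$ with $x\in U^n$ form a neighborhood basis of the finite set $\{x_1,\dots,x_n\}$. So they are directed downwards, and \eqref{eqn:descent2} is a quasi-isomorphism by Lemma \ref{lem:stalk}. Apply Theorem \ref{theo:criterion} a).
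\end{proof}

\begin{ex}[Linear Chern-Simons theory]
The theory $\BBB_{\mathrm{CS}}\in\LFT(\ovr{\Man_2})$ of \cite[Example 6.3]{BrS} assigns to a surface $M$ the Heisenberg Lie algebra of the shifted de Rham complex $\Omega^\bullet_\cc(M)[1]$. It is non-degenerate, and its linear observables are of cosheaf type. Hence $\BBB_{\mathrm{CS}}$ and the quantum theory $\AAA_{\mathrm{CS}}=\Qlin(\BBB_{\mathrm{CS}})$ are homotopy $j$-local. This answers the question in \cite[Example 6.9]{BrS}.
\end{ex}

For topological theories, Theorem \ref{theo:formula} simplifies without any linearity assumption.
\begin{cor}\label{cor:FH}
Suppose that $\AAA\in\QFT(\ovr{\Disk_m})$ sends every embedding of disks to a quasi-isomorphism. Then the complex underlying $(\bbL j_!\AAA)(M)$ is the factorization homology $\int_M\AAA$, i.e.\ the homotopy colimit of $\AAA^\odot$ over $\PP(M)$ formed in $\Ch$.
\end{cor}
\begin{proof}
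The functor $\AAA^\odot$ sends the inclusions in $\PP(M)$ which are bijective on components to quasi-isomorphisms. The $\infty$-categorical localization of $\PP(M)$ at these inclusions is the $\infty$-category of disks over $M$, which is sifted \cite{AF,AFT}. Localization functors are cofinal. By (H2), the homotopy colimit in Theorem \ref{theo:formula} is therefore computed in $\Ch$.
\end{proof}

\section{\label{sec:Lorentz}Field theories on globally hyperbolic spacetimes}
We use standard causality theory, see e.g.\ \cite{Minguzzi}. We write $p\leq q$ for $q\in J^+(p)$, and recall that this relation is closed. Every region is globally hyperbolic, and regions form a basis of the topology. Every spacetime has a Cauchy time function $\tau$. This is a continuous function which increases strictly, from $-\infty$ to $\infty$, along each inextendible causal curve. The set $J^+(K)\cap J^-(S)$ is compact for compact $K$ and a Cauchy surface $S$. In particular, $J^+(K)\cap\{\tau\leq t\}$ is compact.
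\sk

An inclusion of regions $U'\subseteq U$ is \emph{Cauchy} if $U'$ contains a Cauchy surface of $U$. This holds if and only if every inextendible timelike curve in $U$ meets $U'$. Indeed, such a curve then meets $U'$ in a single inextendible curve, so that every Cauchy surface of $U'$ is one of $U$.

\begin{defi}
A Cauchy inclusion $U'\subseteq U$ is \emph{future} if $J^+(U')\cap U=U'$, and \emph{past} if $J^-(U')\cap U=U'$. A functor $\LLL:\Loc\to\Ch$ satisfies the \emph{future (past) time-slice axiom} if it sends all future (past) Cauchy inclusions to quasi-isomorphisms.
\end{defi}
Every Cauchy inclusion factors as $U'\subseteq I^+(U')\cap U\subseteq U$, a past one followed by a future one. So the usual homotopy time-slice axiom is the conjunction of the two one-sided axioms.

\begin{theo}\label{theo:Lorentz}
Let $\BBB\in\LFT(\ovr{\Loc})$ be non-degenerate, with linear observables $\LLL$ of cosheaf type.
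\begin{itemize}
\item[a)] If $\LLL$ satisfies the future or the past time-slice axiom, then $\BBB$ and $\Qlin(\BBB)$ are homotopy $j$-local.
\item[b)] Conversely, if $\BBB$ is of Heisenberg type and $\Qlin(\BBB)$ is homotopy $j$-local, then $\LLL$ satisfies the future or the past time-slice axiom.
\end{itemize}
\end{theo}

\subsection{Sufficiency of the one-sided time-slice axiom}
Reversing time if necessary, we assume the future time-slice axiom. Fix $M$. By Lemma \ref{lem:basis}, its topology has a basis $\EE$ of diamonds which is closed under non-empty finite intersections. For a region $W$, let $\EE(W)$ be the poset of members of $\EE$ contained in $W$.
\sk

A configuration $x\in M^I$ defines a graph on $I$, in which $a$ and $b$ are adjacent if $x_a\leq x_b$ or $x_b\leq x_a$. We call its connected components the \emph{clusters} of $x$. Since $\leq$ is closed, the partition into clusters can only become finer under small perturbations of $x$. In particular, the set $Y_I\subseteq M^I$ of configurations with a single cluster is closed.

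\begin{lem}\label{lem:onecluster}
For every region $W$ and every non-empty finite set $I$, the canonical map $\hocolim_{D\in\EE(W)}\Gamma(Y_I\cap D^I)\to\Gamma(Y_I\cap W^I)$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Let $C$ be the set of $x\in Y_I\cap W^I$ which do not lie in $D^I$ for any $D\in\EE(W)$. It is closed in $W^I$. Since $\EE$ is closed under non-empty intersections, Lemma \ref{lem:stalk} identifies the homotopy colimit with $\Gamma((Y_I\cap W^I)\setminus C)$. So we have to prove that $\Gamma(C)$ is acyclic. We do this by checking that $N:=W^I\setminus C$ satisfies the hypotheses of Proposition \ref{prop:propagation}, for a Cauchy time function $\tau$ of $W$.
\sk

Causally related points on a level set of $\tau$ coincide. A configuration in $Y_I$ which lies on a level set is thus constant, and hence it belongs to $N$. This is hypothesis (i).
\sk

For hypothesis (ii), suppose that $y\in C$ and $x\in W^I$ satisfy $x_a\leq y_a$ and $\tau(y_a)=\max(\tau(x_a),t)$ for all $a$. We must show that $x\in C$. By the previous paragraph, $I':=\{a:\tau(y_a)>t\}$ is non-empty, and $y_b=x_b$ for $b\in I'$. If $a,a'\notin I'$ are adjacent for $y$, then $y_a=y_{a'}$. Since $y$ has a single cluster, it follows that every $a\notin I'$ has some $b\in I'$ with
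\begin{equation}\label{eqn:between}
x_a\leq y_a\leq x_b\quad.
\end{equation}
Every edge of the graph of $y$ with an endpoint in $I'$ is an edge of the graph of $x$. The endpoints of any other edge have a common neighbor for $x$, by \eqref{eqn:between}. Hence $x\in Y_I$. If $x\in D^I$ for some $D\in\EE(W)$, then \eqref{eqn:between} and causal convexity give $y\in D^I$, which is false. So $x\in C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:Lorentz} a)]
By Theorem \ref{theo:criterion} a), we must show that \eqref{eqn:descent2} is a quasi-isomorphism. For a partition $\pi$ of $\{1,\dots,n\}$, let $Y_\pi\subseteq M^n$ be the set of configurations whose clusters are the blocks of $\pi$. The configurations with at least $k$ clusters form an open set, and those with exactly $k$ clusters form the topological disjoint union of the $Y_\pi$ with $k$ blocks. The functor $U\mapsto\Gamma(U^n)$ therefore has a finite filtration whose layers are sums of the functors $G_\pi(U):=\Gamma(Y_\pi\cap U^n)$. It suffices to prove that
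\begin{equation}\label{eqn:layer}
\hocolim_{U\in\PP(M)}G_\pi(U)\longrightarrow G_\pi(M)
\end{equation}
is a quasi-isomorphism for each $\pi$.
\sk

For a region $U$, let $\QQ(U)$ be the poset of families $\und{W}=(W_B)_{B\in\pi}$ of mutually causally disjoint regions in $U$. Let $\QQ^\EE(U)$ be the subposet of families with all $W_B\in\EE$. Define
\[
H(\und{W}):=\Gamma\Big(Y_\pi\cap\prod_{B\in\pi}W_B^B\Big)\simeq\bigotimes_{B\in\pi}\Gamma\big(Y_B\cap W_B^B\big)\quad,
\]
where the equivalence follows from causal disjointness and the K\"unneth formula. We claim that both maps
\begin{equation}\label{eqn:twosteps}
\hocolim_{\QQ^\EE(U)}H\longrightarrow\hocolim_{\QQ(U)}H\longrightarrow G_\pi(U)
\end{equation}
are quasi-isomorphisms.
\sk

For the second map we use Lemma \ref{lem:stalk}. Let $x\in Y_\pi\cap U^n$. The families $\und{W}$ with $x\in\prod_BW_B^B$ are closed under intersections. To see that one exists, use closedness of $\leq$ to choose mutually causally disjoint open neighborhoods $O_B\subseteq U$ of the clusters of $x$, and put $W_B:=I^+(O_B)\cap I^-(O_B)$.
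\sk

For the first map, note that the elements of $\QQ^\EE(U)$ below a given $\und{W}$ form the poset $\prod_B\EE(W_B)$. By Lemma \ref{lem:onecluster}, the homotopy colimit of $H$ over this poset is $H(\und{W})$. So $H$ is the homotopy left Kan extension of its restriction to $\QQ^\EE(U)$, and the claim follows.
\sk

Finally, $\und{W}\mapsto\bigcup_BW_B$ defines a functor $\QQ^\EE(M)\to\PP(M)$, whose comma category over $U$ is $\QQ^\EE(U)$. By \eqref{eqn:twosteps}, the restriction of $G_\pi$ to $\PP(M)$ is the homotopy left Kan extension of $H$ along this functor. The source of \eqref{eqn:layer} is therefore equivalent to $\hocolim_{\QQ^\EE(M)}H$. By \eqref{eqn:twosteps} for $U=M$, this is $G_\pi(M)$.
\end{proof}

\subsection{Necessity of the one-sided time-slice axiom}
\begin{proof}[Proof of Theorem \ref{theo:Lorentz} b)]
Suppose that both axioms fail. We construct spacetimes for which $\delta^\Lambda_{-,2}$ cannot always be a quasi-isomorphism, contradicting Theorem \ref{theo:criterion} b). By Lemma \ref{lem:localization} and its time reverse, there are spacetimes $N_1$, $N_2$ and points $p_i\in N_i$ with the following property. Every region around $p_1$ contains a future Cauchy inclusion, and every region around $p_2$ contains a past Cauchy inclusion, which $\LLL$ does not send to a quasi-isomorphism.
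\sk

We first place both points in a single spacetime. Choose coordinates around $p_i$, compatible with both orientations, in which the metric at $p_i$ is the Minkowski metric $\eta$. On a small coordinate ball, interpolation with a cutoff function gives a Lorentzian metric which agrees with the given one near $p_i$, equals $\eta$ near the boundary, and is $C^0$-close to $\eta$. Insert these two balls into the flat spacetime $\bbR\times\mathbb{T}^{m-1}$, where $\mathbb{T}^{m-1}$ is a torus, at the times $-T$ and $T$. In the resulting spacetime $M$ the light cones are uniformly close to the flat ones. So $M$ is globally hyperbolic, with Cauchy surface $S=\{0\}\times\mathbb{T}^{m-1}$. For large $T$, we have $S\subseteq I^+(x)\cap I^-(y)$ for all $x$ in the first ball and all $y$ in the second.
\sk

Choose a region of $M$ around $p_i$ on which the metric is that of $N_i$. Every region of $N_i$ contained in it is a region of $M$ too. We thus obtain regions of $M$ forming a future Cauchy inclusion $U_1'\subseteq U_1$ in the first ball and a past Cauchy inclusion $U_2'\subseteq U_2$ in the second, such that neither $\Gamma(Z_1)$ nor $\Gamma(Z_2)$ is acyclic, where $Z_i:=U_i\setminus U_i'$. Put
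\[
A_1:=I^+(U_1)\quad,\quad A_0:=I^+(U_1')\quad,\quad B_1:=I^-(U_2)\quad,\quad B_0:=I^-(U_2')\quad.
\]
A future directed timelike curve which starts in $U_1$ and leaves it must first meet $U_1'$. Since also $A_0\cap U_1=U_1'$, we get $A_1\setminus A_0=Z_1$. Likewise $B_1\setminus B_0=Z_2$. Moreover, $U_1\subseteq B_0$ and $U_2\subseteq A_0$. The regions $M_{ab}:=A_a\cap B_b$ therefore satisfy
\[
M_{01}=M_{11}\setminus Z_1\quad,\qquad M_{10}=M_{11}\setminus Z_2\quad,\qquad M_{00}=M_{01}\cap M_{10}\quad.
\]

No $U\in\PP(M)$ meets both $Z_1$ and $Z_2$. Otherwise one of its diamonds would contain $S$, by causal convexity. That diamond would have $S$ as a Cauchy surface, and so it would be homotopy equivalent to a torus. It follows that $\PP(M_{11})$ is the union of the downward closed subposets $\PP(M_{01})$ and $\PP(M_{10})$, whose intersection is $\PP(M_{00})$. Hence the sources of the four maps $\delta^\Lambda_{M_{ab},2}$ form a homotopy pushout square.
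\sk

Their targets do not. The complement of $M_{01}^2\cup M_{10}^2$ in $M_{11}^2$ is $(Z_1\times Z_2)\sqcup(Z_2\times Z_1)$. By Mayer-Vietoris, the total cofiber of the square $\Gamma(M_{ab}^2)$ is $\Gamma(Z_1\times Z_2)\oplus\Gamma(Z_2\times Z_1)$, and $\Sigma_2$ exchanges the two summands. The total cofiber of the square $\Lambda^2\LLL(M_{ab})$ is thus $\Gamma(Z_1)\otimes\Gamma(Z_2)$, which is not acyclic. This is the desired contradiction.
\end{proof}

\subsection{Examples}
\begin{ex}[Free gauge theories]
The Klein-Gordon and linear Yang-Mills theories of \cite{BBS} are obtained by applying $\Qlin$ to Heisenberg Lie algebras, if we disregard the $\ast$-involutions. Up to signs, their linear observables are the complexifications of
\[
C^\infty_\cc(M)\xrightarrow{\;\Box-\mu^2\;}C^\infty_\cc(M)\qquad\text{and}\qquad
\Omega^0_\cc(M)\xrightarrow{\;\mathrm{d}\;}\Omega^1_\cc(M)\xrightarrow{\;\delta\mathrm{d}\;}\Omega^1_\cc(M)\xrightarrow{\;\delta\;}\Omega^0_\cc(M)\quad,
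\]
so they are of cosheaf type. Both theories satisfy the homotopy time-slice axiom by \cite{BBS}, and hence so do their linear observables, by Theorem \ref{theo:detection} b). By Theorem \ref{theo:Lorentz}, both are homotopy $j$-local. The same reasoning applies to the algebraic quantum field theories which \cite{BMS} associates with natural free BV theories. In contrast, the off-shell scalar field has $\LLL(M)=C^\infty_\cc(M)$ and violates both one-sided axioms, so it is not homotopy $j$-local.
\end{ex}

\begin{ex}[A one-sided theory]\label{ex:onesided}
Let $\LLL(M)$ be the vector space with basis the affinely parametrized, maximal, future directed timelike geodesics $\gamma:J\to M$ whose domain $J\subseteq\bbR$ contains a negative number. Morphisms act by composition and maximal extension. Let $\ell_\gamma$ be the image of $J\cap(-\infty,0)$, which we may regard as the world line of a particle that decays at parameter $0$. It is locally closed, and a region $U\subseteq M$ meets it in an open interval or not at all. A basis of $\LLL(U)$ is given by the geodesics of $M$ with $\ell_\gamma\cap U\neq\emptyset$. Hence $\LLL$ is of cosheaf type, with $\sL=\bigoplus_\gamma\bbK_{\ell_\gamma}[1]$.
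\sk

A past Cauchy inclusion induces a bijection of bases. For a future Cauchy inclusion $U'\subsetneq U$, the geodesics with $\gamma(0)\in U\setminus U'$ are not in the image. So $\LLL$ satisfies only the past time-slice axiom. With the zero presymplectic structure, it defines a quantum field theory which is homotopy $j$-local but violates the homotopy time-slice axiom.
\end{ex}

\appendix
\section{\label{app:Lorentz}Technical details for Section \ref{sec:Lorentz}}
\begin{lem}\label{lem:basis}
The topology of every $M\in\Loc$ has a basis of diamonds which is closed under non-empty finite intersections.
\end{lem}
\begin{proof}
Choose a complete Riemannian metric on $M$. Call an open set \emph{convex} if any two of its points are joined by a unique minimizing geodesic, which lies in the set, and are not cut points of each other. Small balls are convex, and so are finite intersections of convex sets. Via the exponential map, a non-empty convex set is diffeomorphic to a star-shaped open subset of $\bbR^m$, and hence to $\bbR^m$. It remains to show that the convex regions form a basis.
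\sk

Given $p\in M$, choose a unit covector $\xi$ at $p$ which is positive on all future directed causal vectors, and let $v$ be the dual vector. For small $r>0$, let $f_\pm$ be the distance from $\exp_p(\pm rv)$. Then $\mathrm{d}f_\pm=\mp\xi$ at $p$. In every sufficiently small region $O\ni p$, the function $f_+$ therefore decreases and $f_-$ increases along future directed causal curves. The sets $\{f_+<r+\varepsilon\}\cap\{f_-<r+\varepsilon\}$ are convex neighborhoods of $p$ which shrink to $p$ as $\varepsilon\to0$. Once such a set lies in $O$, it is causally convex by monotonicity of $f_\pm$.
\end{proof}

For the next proposition, let $W$ be a spacetime with a Cauchy time function $\tau$. For $p\in W$ and $t\in\bbR$, define the compact sets
\[
S_t(p):=\{q\geq p:\tau(q)\leq\max(\tau(p),t)\}\quad,\qquad T_t(p):=\{q\geq p:\tau(q)=\max(\tau(p),t)\}\quad.
\]
Both equal $\{p\}$ if $\tau(p)\geq t$. For $x\in W^I$ put $S_t(x):=\prod_aS_t(x_a)$ and $T_t(x):=\prod_aT_t(x_a)$, and extend this notation to subsets of $W^I$ by taking unions. Note that $T_t(x)=S_t(x)\cap\{\tau\geq t\}^I$, and that $T_t(T_s(x))\subseteq T_t(x)$ for $s\leq t$.

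\begin{propo}\label{prop:propagation}
Suppose that $\Gamma$ sends future Cauchy inclusions of regions in $W$ to quasi-isomorphisms. Let $N\subseteq W^I$ be an open subset such that, for all $t\in\bbR$,
\begin{itemize}
\item[(i)] $\{\tau=t\}^I\subseteq N$, and
\item[(ii)] $T_t(N)\subseteq N$.
\end{itemize}
Then $\Gamma(N)\to\Gamma(W^I)$ is a quasi-isomorphism.
\end{propo}
\begin{proof}
\emph{Step 1: Saturated regions.} Fix $t$. Call a region $U$ \emph{saturated} if $S_t(q)\subseteq U$ for all $q\in U$. A timelike curve in such a region can be continued within it beyond time $t$. So $U\cap\{\tau>t\}\subseteq U$ is a future Cauchy inclusion.
\sk

We claim that $S_t(p)$ has a neighborhood basis of saturated regions. The set $S_t(p)$ is compact and causally convex. If $O_k$ are relatively compact open neighborhoods shrinking to it, then the compact sets $J^+(\ovr{O_k})\cap J^-(\ovr{O_k})$ decrease to $S_t(p)$. Hence the regions $I^+(O_k)\cap I^-(O_k)$ form a neighborhood basis. Given such a region $O$, put $U:=\{q:S_t(q)\subseteq O\}$. Then $S_t(p)\subseteq U\subseteq O$, and $S_t(q)\subseteq U$ for $q\in U$. The set $U$ is open, because $\leq$ is closed and $J^+(K)\cap\{\tau\leq t'\}$ is compact for compact $K$. To see that it is causally convex, let $q\leq r\leq q'$ with $q,q'\in U$. If $\tau(r)\leq t$, then $r\in S_t(q)\subseteq U$. Otherwise $S_t(r)=\{r\}\subseteq O$. This proves the claim.
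\sk

Call a product of saturated regions a \emph{box}, and write $O^+:=O\cap\{\tau>t\}^I$ for $O\subseteq W^I$. The map $\Gamma(O^+)\to\Gamma(O)$ is a quasi-isomorphism for a box $O$, by the K\"unneth formula. The same then holds for any union of boxes $O$. To see this, apply Lemma \ref{lem:stalk} to $O$ and to $O^+$, using the poset of all boxes in $O$, which is closed under intersections.
\sk

\emph{Step 2: Moving a class.} For open sets $V'\subseteq V$, let $H(V,V')$ be the homology of the cone of $\Gamma(V')\to\Gamma(V)$. Let $\alpha\in H(W^I,N)$, and let $(K,K')$ be a pair of compact sets with $K'\subseteq K\cap N$. We say that $\alpha$ is \emph{carried} by $(K,K')$ if it lies in the image of $H(V,V')$ for all open sets with $K\subseteq V$ and $K'\subseteq V'\subseteq V\cap N$. By Lemma \ref{lem:stalk}, $\Gamma$ commutes with directed unions, so every class is carried by some pair. We claim:
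\begin{quote}
If $\alpha$ is carried by $(K,K')$ and $S_t(K')\subseteq N$, then $\alpha$ is carried by $(T_t(K),T_t(K'))$.
\end{quote}
Let $(V,V')$ be an open pair as above for $(T_t(K),T_t(K'))$, and let $R$ be the open complement of $\{\tau\geq t\}^I$. For $x\in K$, the compact set $S_t(x)$ lies in $V\cup R$. For $x\in K'$, it even lies in $N\cap(V'\cup R)$. By Step 1, there is a box $O_x\supseteq S_t(x)$ inside the respective open set. Put $O:=\bigcup_{x\in K}O_x$ and $O':=\bigcup_{x\in K'}O_x$. Then $\alpha$ comes from $H(O,O')$, which is isomorphic to $H(O^+,O'^+)$ by Step 1. Since $O^+\subseteq V$ and $O'^+\subseteq V'$, the claim follows.
\sk

\emph{Step 3: Conclusion.} Let $\alpha$ be carried by $(K,K')$, and choose $t_-<t_+$ with $K\subseteq\{t_-\leq\tau\leq t_+\}^I$. The set $K^\ast:=\bigcup_{t\in[t_-,t_+]}T_t(K')$ is compact, and it lies in $N$ by (ii). There is an $\varepsilon>0$ such that $y\in N$ whenever $x\in K^\ast$, $x_a\leq y_a$ and $\tau(y_a)\leq\tau(x_a)+\varepsilon$ for all $a$. Otherwise, passing to a limit would give $x\in K^\ast$ and $y\notin N$ with $x_a\leq y_a$ and $\tau(x_a)=\tau(y_a)$, which forces $x=y$.
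\sk

Subdivide $[t_-,t_+]$ into steps $t_-=t_0<\dots<t_r=t_+$ of length at most $\varepsilon$. Then $S_{t_{k+1}}(T_{t_k}(K'))\subseteq N$ for all $k$. By Step 2 and induction, $\alpha$ is carried by $(T_{t_k}(K),T_{t_k}(K'))$ for all $k$. Finally, $T_{t_+}(K)\subseteq\{\tau=t_+\}^I\subseteq N$ by (i). So $\alpha$ comes from $H(N,N)=0$.
\end{proof}

\begin{lem}\label{lem:localization}
Let $\LLL:\Loc\to\Ch$ be of cosheaf type. Call a region \emph{good} if $\LLL$ sends all future Cauchy inclusions of regions contained in it to quasi-isomorphisms. If $W\in\Loc$ is covered by good regions, then $\LLL$ sends every future Cauchy inclusion $W'\subseteq W$ to a quasi-isomorphism.
\end{lem}
\begin{proof}
We must show that $\Gamma(Z)$ is acyclic for $Z:=W\setminus W'$. The set $Z$ is the directed union of its open subsets $Z_0=Z\cap I^+(K)$, for finite $K\subseteq W$, so it suffices to treat one of these. Since $Z$ lies in the past of a Cauchy surface, the closure $\ovr{Z_0}$ is compact. Choose a compact neighborhood $K_1$ of it, and a Cauchy time function $\tau$. By the limit argument of Step 3 above, there is an $\varepsilon>0$ such that, for each $q\in K_1$, the compact set
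\[
C(q):=J^+(q)\cap\{\tau\leq\tau(q)+\varepsilon\}
\]
lies in a good region.
\sk

Cover $\ovr{Z_0}$ by finitely many sets $I^+(q_k)\cap\{\tau<\tau(q_k)+\varepsilon\}$ with $q_k\in K_1$, numbered such that $\tau(q_1)\geq\tau(q_2)\geq\cdots$. Put $F_k:=\bigcup_{l\leq k}I^+(q_l)$ and $F_0:=\emptyset$. The sets $Z_0\cap F_k$ form a finite open filtration of $Z_0$, with layers $Y_k:=(Z_0\cap F_k)\setminus F_{k-1}$. A point of $Y_k$ lies in $I^+(q_k)$, and in a member of the cover with index $l\geq k$. Hence $Y_k\subseteq C(q_k)\subseteq O$ for a good region $O$.
\sk

We have $Y_k=A\setminus A'$ for the open future sets $A:=I^+(K)\cap F_k$ and $A':=A\cap(W'\cup F_{k-1})$. An inextendible timelike curve in $O\cap A$ is future inextendible in $O$. It thus leaves the compact set $C(q_k)$ and meets $A'$. So $O\cap A'\subseteq O\cap A$ is a future Cauchy inclusion with complement $Y_k$. Since $O$ is good, $\Gamma(Y_k)$ is acyclic for each $k$, and hence so is $\Gamma(Z_0)$.
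\end{proof}

\end{document}
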